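# A short proof of stable Big Bang formation in the complete sub-critical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournodavlos, Rodnianski and Speck proved that the Big Bang of every sub-critical Kasner solution is stable, and that every singular $(1+3)$-dimensional vacuum Kasner solution is stable under polarized $U(1)$-symmetric perturbations. We give one short proof of both theorems, with all their estimates. It has a single bootstrap assumption, which involves no time weight and no high derivative. A crude energy estimate turns this assumption into a growth bound for high derivatives, and a triangular sequence of ODE estimates then improves it. The only existence theorem for Einstein's equations that we use is Choquet-Bruhat's local theorem.

## 1. Introduction

### 1.1 The theorem

Let $D\ge3$ and $\mathbb T^D=(\mathbb R/2\pi\mathbb Z)^D$. The Einstein–scalar field equations are
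$$\mathbf{Ric}=d\psi\otimes d\psi,\qquad \Box_{\mathbf g}\psi=0 .$$
Fix a Kasner solution
$$-dt^2+\sum_{I=1}^D t^{2p_I}(dx^I)^2,\qquad \psi=p_0\log t,\qquad \sum_{I=1}^D p_I=p_0^2+\sum_{I=1}^D p_I^2=1,$$
and put $P=\operatorname{diag}(p_1,\dots,p_D)$.

A *CMC solution* is a solution of the form $\mathbf g=-n^2dt^2+g_{ij}dx^idx^j$, with $n>0$, whose second fundamental form $k=-\partial_tg/(2n)$ has $\operatorname{tr}k=-1/t$. Put $\phi=n^{-1}\partial_t\psi$. By *data* we mean a quadruple $(g,k,\psi,\phi)$ on $\mathbb T^D$ satisfying the constraints
$$\operatorname{Scal}_g-|k|^2+(\operatorname{tr}k)^2=\phi^2+|d\psi|^2,\qquad \operatorname{div}k-d\operatorname{tr}k=-\phi\,d\psi. \tag{1}$$

At $t=1$, let $e_1,\dots,e_D$ be the Gram–Schmidt orthonormalization of $\partial_1,\dots,\partial_D$. Viewing $k$ as an endomorphism, transport this frame by
$$\partial_te_I=n\,k(e_I). \tag{2}$$
It stays orthonormal because $\partial_tg=-2nk$. Let $\omega_I$ be the dual coframe. Summing over repeated indices, define
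$$\begin{gathered}
E_I=te_I,\qquad W_I=t\omega_I,\qquad [E_I,E_J]=S_{IJL}E_L,\qquad \Psi_I=E_I\psi,\\
K_{IJ}=-t\,k(e_I,e_J),\qquad \Phi=t\phi,\qquad a_I=E_In .
\end{gathered}$$
We regard
$$u=(E,W,S,\Psi,K,\Phi,n,a)$$
as a list of scalar functions, taking coordinate components for $E_I$ and $W_I$. Its Kasner value $\tilde u$ is independent of $x$:
$$\tilde E=t^{1-P},\quad \tilde W=t^{1+P},\quad \tilde K=P,\quad\tilde\Phi=p_0,\quad \tilde n=1,\quad \tilde S=\tilde\Psi=\tilde a=0 .$$

To treat the symmetric and non-symmetric cases together, fix a possibly empty set $\Pi\subset\{1,\dots,D\}$. Call data or solutions *$\Pi$-polarized* if they are invariant under translation and reflection of $x^i$ for each $i\in\Pi$. Set
$$\lambda=1-\max\Big(\{|p_I|:1\le I\le D\}\cup\{p_I+p_J-p_L:\ I,J,L\text{ distinct and not in }\Pi\}\Big).$$

**Theorem.** *There are constants $A=A(D)$ and, for each integer $m\ge1$, $N_1=N_1(m,D)$ with the following property. Suppose that $0<\mu<\lambda$, and let $N\ge N_1+2A/(\lambda-\mu)$ be an integer. Consider $\Pi$-polarized data at $t=1$ with $\operatorname{tr}k=-1$ for which*
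$$\alpha=\|g_{ij}-\delta_{ij}\|_{H^{N+1}}+\|k_{ij}+P_{ij}\|_{H^N}+\|\psi\|_{H^{N+1}}+\|\phi-p_0\|_{H^N}$$
*is sufficiently small. They launch a unique CMC solution of class $C^{m+D+4}$ on $(0,1]\times\mathbb T^D$. It is $\Pi$-polarized, and it is a vacuum solution if $\psi=\phi=0$ initially. Moreover:*

**(a)** *For $0<t\le1$,*
$$\|u\|_{\dot H^N}\lesssim\alpha t^{-A},\qquad \|(E-\tilde E,\ W-\tilde W,\ S,\ \Psi,\ n-1,\ E_Iu)\|_{C^m}\lesssim\alpha t^\mu .$$

**(b)** *There are $K_\infty,\Phi_\infty\in C^m(\mathbb T^D)$ with*
$$\|(K-K_\infty,\ \Phi-\Phi_\infty)\|_{C^m}\lesssim\alpha t^\mu,\qquad \|(K_\infty-P,\ \Phi_\infty-p_0)\|_{C^m}\lesssim\alpha .$$
*The eigenvalues $q_I(x)$ of $K_\infty(x)$ can be ordered so that $\|q_I-p_I\|_{C^{0,1}}\lesssim\alpha$. They satisfy $\sum q_I=\Phi_\infty^2+\sum q_I^2=1$.*

**(c)** *The Kretschmann scalar satisfies*
$$t^4\,\mathbf R_{\beta\gamma\rho\nu}\mathbf R^{\beta\gamma\rho\nu}=4\sum_I(q_I^2-q_I)^2+4\sum_{I<J}q_I^2q_J^2+O(\alpha t^\mu).$$
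*It blows up uniformly like $t^{-4}$, and the spacetime is past $C^2$-inextendible.*

Implicit constants and smallness thresholds may depend on $D,m,N,\mu$ and the Kasner solution. They never depend on time, on $\alpha$, or on the parameters $\varepsilon$ and $R$ introduced below.

### 1.2 Relation to the original statement

The Theorem contains both main results of [FRS]. For their Theorem 6.1, take $\Pi=\emptyset$. Then $\lambda>0$ is equivalent to the sub-criticality condition $\max_{I<J,\,L}(p_I+p_J-p_L)<1$. For their Theorem 6.6, take $D=3$, $p_0=0$ and $\Pi=\{3\}$. Then $\lambda>0$ says only that $\max p_I<1$.

The gauge is theirs. Indeed, with $e_0=n^{-1}\partial_t$ we have $[\partial_t,e_I]=n\mathbf D_{e_0}e_I-(e_In)e_0+nk(e_I)$, so (2) is Fermi–Walker transport.

Their parameters satisfy $N_0\ge1$, $\sigma>0$ and $1-\lambda+2\sigma<q<1-2\sigma$. Take $m=N_0+1$ and $\mu=1-q$, so that $2\sigma<\mu<\lambda$. Their connection coefficients are linear combinations of the $S_{IJL}/t$, and $t\partial_t\psi=n\Phi$. Also, (a) gives
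$$\|t\,e_In\|_{C^{m-1}}\lesssim\|E\|_{C^{m-1}}\|n-1\|_{C^m}\lesssim\alpha t^{2\mu}.$$
Thus (a)–(c) give each of their estimates, for every weight exponent $A_*\ge A+1$. For the $\dot H^N$ norm of $n\Phi$, use the product estimate (14) below with $R\to\infty$.

### 1.3 Previous work

The sub-criticality condition comes from the heuristics of [BK, DHS]. Rodnianski and Speck proved stability near isotropy [RS1, RS2] and for moderate anisotropy [RS3]. The full range is due to [FRS].

Later work extends that theorem in directions not pursued here. Oude Groeniger, Petersen and Ringström [OPR] dispense with a background solution. Franco-Grisales [FG] localizes their result, and [FGR] gives complete asymptotics. The existence proofs in [OPR, FG] keep the coupled low-order and high-order bootstrap of [FRS].

A different proof, through Fuchsian global existence theory, is due to Beyer, Oliynyk and Zheng [BOZ, Z]. It localizes in space, but it uses the scalar field as time and so excludes vacuum. The polarized case is revisited in [Do, U]. I know of no earlier proof of the whole statement that is simpler than the original.

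### 1.4 What is new

The contribution is the proof. Where [FRS] bootstraps sixteen time-weighted norms, we assume only that $u-\tilde u$ is small in one fixed Banach algebra. This allows the following simplifications.

1. **The energy estimate uses neither decay nor sub-criticality** (§5). Its growth rate is determined by the linearized equations. There is no need to sort the error terms into borderline and integrable ones.
2. **The low-order argument is triangular** (§6). We estimate the frame first. Every spatial derivative in the equations then becomes a decaying source. No equation is commuted, and the lapse is read off from its equation without an elliptic estimate.
3. **Interpolation itself closes the bootstrap.** The assumed bound $\varepsilon$ comes back as a constant times $\varepsilon^{1-\theta}\alpha^\theta$. No Gronwall inequality couples the low and high norms.
4. **We commute with a bounded Fourier multiplier.** The energy estimate then proves $H^N$ regularity instead of assuming it. Local existence with any finite loss of derivatives therefore suffices, and we avoid the well-posedness theory of the elliptic–hyperbolic system (see [RS2, R2]).
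5. **Polarization propagates by reflection symmetry and uniqueness**, with no separate energy estimate.

Several ideas are taken from earlier work. The gauge and the use of the momentum constraint in the energy identity come from [RS1, RS2]. Interpolating against a growth rate independent of $N$ comes from [RS3]. The Fermi–Walker frame and the diagonal linear part of the equation for $S$ are key ideas of [FRS]. Expansion-normalized frame variables in logarithmic time are standard in cosmology [UEWE], and truncated Fourier weights are a standard device in PDE. No estimate from these papers is used.

## 2. The equations

Let $\tau=-\log t$, and write $'=\partial_\tau=-t\partial_t$. Put $b_J=S_{LJL}$. We use three abbreviations:

- $X*Y$ is a bilinear expression with constant coefficients depending only on $D$.
- $Q$ is a sum of terms $X*Y$ and $nX*Y$ with $X,Y\in\{S,\Psi,a\}$.
- $\operatorname{Sym}$ denotes the symmetric part in $I,J$.

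**Lemma 1.** *Every sufficiently differentiable CMC solution satisfies*
$$E_I'=-E_I+nK_{IJ}E_J,\qquad W_I'=-W_I-nK_{IJ}W_J, \tag{3}$$
$$\Psi_I'=-\Psi_I+nK_{IJ}\Psi_J-E_I(n\Phi), \tag{4}$$
$$\begin{aligned}S_{IJL}'={}&-S_{IJL}+n(K_{IM}S_{MJL}+K_{JM}S_{IML}-K_{LM}S_{IJM})\\&+E_I(nK_{JL})-E_J(nK_{IL}),\end{aligned} \tag{5}$$
$$K_{IJ}'=(n-1)K_{IJ}+\operatorname{Sym}\big(nE_LS_{LIJ}-nE_Ib_J-E_Ia_J\big)+Q, \tag{6}$$
$$\Phi'=(n-1)\Phi-nE_I\Psi_I+Q, \tag{7}$$
$$E_IK_{IJ}=K*S+\Phi\Psi_J, \tag{8}$$
$$n-1=E_Ia_I+2nE_Ib_I+Q. \tag{9}$$

*Proof.* Equation (3) restates (2) and its dual. Differentiating $\Psi_I=E_I\psi$ and using $\psi'=-n\Phi$ gives (4). Differentiating $[E_I,E_J]=S_{IJL}E_L$ and using (3) gives (5).

The standard evolution equations with zero shift are
$$\begin{aligned}\partial_tk^i{}_j&=n(\operatorname{tr}k)k^i{}_j+n(\operatorname{Ric}^i{}_j-\nabla^i\psi\nabla_j\psi)-\nabla^i\nabla_jn,\\ \partial_t\phi&=n(\operatorname{tr}k)\phi+\operatorname{div}(n\nabla\psi).\end{aligned}$$
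When we differentiate $\omega_I(k(e_J))$, the contributions of the frame and coframe cancel. Hence
$$\begin{aligned}K_{IJ}'&=(n-1)K_{IJ}+n(t^2\operatorname{Ric}_{IJ}-\Psi_I\Psi_J)-t^2\nabla^2_{IJ}n,\\ \Phi'&=(n-1)\Phi-t^2\operatorname{div}(n\nabla\psi).\end{aligned}$$

Koszul's formula gives
$$\Gamma_{IJL}:=t\,g(\nabla_{e_I}e_J,e_L)=\tfrac12(S_{IJL}+S_{LIJ}+S_{LJI}).$$
In particular, $\operatorname{Sym}\Gamma_{IJL}=\operatorname{Sym}S_{LIJ}$ and $\Gamma_{LJL}=b_J$. Now (6) and (7) follow from
$$\begin{aligned}t^2\operatorname{Ric}_{IJ}&=E_L\Gamma_{IJL}-E_I\Gamma_{LJL}+\Gamma*\Gamma,\\ t^2\nabla^2_{IJ}n&=E_Ia_J+\Gamma*a,\\ t^2\operatorname{div}(n\nabla\psi)&=nE_I\Psi_I+a_I\Psi_I+n\Gamma*\Psi.\end{aligned}$$

Equation (8) is the momentum constraint in (1). Equation (9) is the trace of (6), since $\operatorname{tr}K=1$ and $S_{LII}=-b_L$. ∎

The system is autonomous and polynomial, and every spatial derivative in it is taken along some $E_I$.

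## 3. Local existence, symmetry and initial values

We use Choquet-Bruhat's theorem in the following weak form; see [CB, Chapter VI] and [R1].

> For every $j$ there is $s$ such that data in $H^s$ have a $C^j$ development on a slab $[-\eta,\eta]\times\mathbb T^D$, with initial slice $\{0\}\times\mathbb T^D$. The number $1/\eta$ and the $C^j$ norms of $\mathbf g,\mathbf g^{-1},\psi$ are bounded in terms of the $H^s$ norms of $g,g^{-1},k,\psi,\phi$. Two $C^{D+4}$ developments of the same data, one-sided or two-sided, agree near the initial slice up to a diffeomorphism fixing that slice pointwise.

The passage to the CMC gauge is classical; compare [MT].

**Lemma 2.** *For each $r\ge D+4$ there is $s=s(r,D)$ such that data in $H^s$ with $\operatorname{tr}k=-1$ have a unique maximal $C^r$ CMC solution on an interval $(t_*,1]$. If $t_*>0$, then the $H^s$ norm of $(g,g^{-1},k,\psi,\phi)$ is not bounded on $(t_*,1]$.*

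*Proof.* Take data with $\operatorname{tr}k=-1/t_0$ and a $C^j$ development. Let $\mathcal H(f)$ be the value of $\operatorname{tr}k$ on the graph of a function $f$ on $\mathbb T^D$. If $j$ is large, $\mathcal H$ is a $C^{r+2}$ map from a neighbourhood of $0$ in $C^{r+2,1/2}$ to $C^{r,1/2}$. Its derivative with respect to normal displacements is
$$\mathcal L=-\Delta_g+|k|^2+\phi^2 .$$
Since $|k|^2\ge1/(Dt_0^2)$, the maximum principle and Schauder theory show that $\mathcal L$ is invertible.

The inverse function theorem gives graphs $f_t$ with $\mathcal H(f_t)=-1/t$ for $t$ near $t_0$. Their normal velocity $n$ satisfies
$$\mathcal Ln=t^{-2}. \tag{10}$$
By the maximum principle $n>0$, so the graphs form a foliation. Transporting the coordinates $x$ along its normals gives a $C^r$ CMC solution.

Suppose two $C^r$ CMC solutions have the same data at some time. They are then isometric near that slice. The isometry matches their leaves, because $\mathcal H$ is injective near $0$ in $C^{2,1/2}$. It therefore matches their normal curves, and so is the identity in the coordinates $(t,x)$. This gives uniqueness.

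Finally, all bounds in the construction are uniform for data bounded in $H^s$ and $t_0$ in a compact subset of $(0,1]$. Hence so is the existence time. If $t_*>0$ and the norms were bounded, restarting near $t_*$ would contradict maximality. ∎

From now on, take $r=m+D+4$ and $N_1=\max(s,m+D)$, and consider the maximal solution arising from the data in the Theorem. Then $u$ is of class $C^{m+D+2}$. If $\alpha=0$ the solution is Kasner, so we assume $\alpha>0$. Put
$$v=u-\tilde u .$$

**Symmetry.** By uniqueness, the solution is $\Pi$-polarized. Uniqueness applied to $\psi\mapsto-\psi$ likewise shows that vacuum data give a vacuum solution.

Let $i\in\Pi$. Then $n,g,k$ are independent of $x^i$, and $g_{ij}=k_{ij}=0$ for $j\ne i$. The initial frame is independent of $x^i$, with $e_i$ parallel to $\partial_i$ and all other $e_J$ in $\ker dx^i$. Equation (2) preserves these properties. Thus $[e_i,e_J]$ is parallel to $e_i$, while $[e_I,e_J]$ is orthogonal to $e_i$ for $I,J\neq i$. Therefore
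$$S_{IJL}=0\quad\text{if $I,J,L$ are distinct and one of them lies in }\Pi. \tag{11}$$

**Initial values.** At $t=1$ we have $\|\,|k|^2+\phi^2-1\|_{H^N}\lesssim\alpha$. As a map $H^{N+1}\to H^{N-1}$, the operator $\mathcal L$ differs from the isomorphism $1-\sum\partial_i^2$ by $O(\alpha)$. By (10),
$$\mathcal L(n-1)=1-|k|^2-\phi^2,$$
so $\|n-1\|_{H^{N+1}}\lesssim\alpha$. The initial frame and coframe are smooth functions of $g_{ij}$, and so are $O(\alpha)$-close to their Kasner values in $H^{N+1}$. Hence, at $\tau=0$,
$$\|v(0)\|_{H^N}\lesssim\alpha. \tag{12}$$

## 4. Fourier inequalities

Write $\|\cdot\|$ for the $L^2$ norm with respect to normalized Lebesgue measure on $\mathbb T^D$. Define
$$\|f\|_{\dot H^N}^2=\sum_{\xi\in\mathbb Z^D}|\xi|^{2N}|\hat f(\xi)|^2,\qquad |f|_j=\sum_{\xi\in\mathbb Z^D}(1+|\xi|)^j|\hat f(\xi)| .$$
For lists of functions, we sum the squares of Hilbert norms, and we sum the norms $|\cdot|_j$. Convolution and Cauchy–Schwarz give
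$$|fh|_j\le|f|_j|h|_j,\qquad \|f\|_{C^j}\lesssim|f|_j\lesssim\|f\|_{H^{j+D}} .$$
In particular, $u$ is continuously differentiable in $\tau$ for the norm $|\cdot|_{m+1}$.

Put $\theta=1/(N-m-D)$. We will choose $A\ge1$, so $0<\theta<1$. Since $m+1=(1-\theta)m+\theta(N-D)$, Hölder's inequality and then Cauchy–Schwarz give
$$|\partial_if|_m\lesssim|f|_m^{1-\theta}\Big(\sum_{\xi\ne0}|\xi|^{N-D}|\hat f(\xi)|\Big)^\theta\lesssim|f|_m^{1-\theta}\|f\|_{\dot H^N}^\theta. \tag{13}$$

For $R\ge1$, let $\Lambda$ be the Fourier multiplier with symbol
$$w(\xi)=\min(|\xi|,R)^N .$$
It is bounded on every $H^j$, commutes with derivatives, and annihilates constants. As $R\to\infty$, $\|\Lambda f\|$ increases to $\|f\|_{\dot H^N}$, whether or not that norm is finite.

**Lemma 3.** *Uniformly in $R$,*
$$\|\Lambda(fh)\|\le2^N\big(|f|_0\|\Lambda h\|+|h|_0\|\Lambda f\|\big), \tag{14}$$
$$\|\Lambda(f\partial_ih)-f\partial_i\Lambda h\|\le2^N\big(|f|_1\|\Lambda h\|+|h|_1\|\Lambda f\|\big). \tag{15}$$

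*Proof.* By Young's inequality $\ell^1*\ell^2\subset\ell^2$, it suffices to show that
$$\begin{aligned}w(\xi+\eta)&\le2^N\big(w(\xi)+w(\eta)\big),\\ |w(\xi+\eta)-w(\eta)|\,|\eta|&\le2^N\big(|\xi|w(\eta)+|\eta|w(\xi)\big).\end{aligned}$$
If $|\xi|\ge|\eta|$, then $w(\xi+\eta)$ and $w(\eta)$ both lie in $[0,2^Nw(\xi)]$, and both inequalities follow.

Otherwise put $z=|\xi|/|\eta|<1$. The ratio $w(\xi+\eta)/w(\eta)$ lies in $[(1-z)^N,(1+z)^N]$. It is therefore at most $2^N$, and it differs from $1$ by at most $2^Nz$. Again both inequalities follow. ∎

## 5. The growth bound

Our only bootstrap assumption is
$$|v(\tau)|_m\le\varepsilon\qquad\text{for }0\le\tau\le T. \tag{B}$$

**Proposition 4.** *There is $A=A(D)\ge1$ such that, if (B) holds with $\varepsilon$ sufficiently small, then $\|u(\tau)\|_{\dot H^N}\lesssim\alpha e^{A\tau}$ on $[0,T]$.*

The threshold for $\varepsilon$ depends on $N$, but $A$ does not.

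*Proof.* Write $\dot f=\Lambda f$, so that $\dot u=\dot v$. Write $f\equiv h$ if $\|f-h\|\lesssim\varepsilon\|\dot u\|$. In this proof, $c$ denotes constants depending only on $D$.

*Step 1: $\Lambda$ linearizes the equations.* Let $F$ be one of the finitely many polynomials occurring in (3)–(9), and let $f$ be a component of $u$. All components of $\tilde u$ lie in $[-1,1]$. Thus $F(u)-F(\tilde u)-dF(\tilde u)v$ is a combination of monomials of degree at least two in $v$, with bounded coefficients independent of $x$. Hence $|F(u)-F(\tilde u)|_1\lesssim\varepsilon$, and
$$\Lambda F(u)\equiv dF(\tilde u)\dot u,\qquad \Lambda\big(F(u)\partial_if\big)\equiv F(u)\partial_i\dot f. \tag{16}$$
The first relation follows from (14). The second follows from (15), applied to $F(u)-F(\tilde u)$ and $f-\tilde f$.

The vector fields $E_I$ and $nE_I$ have Euclidean divergence $O(\varepsilon)$. Integrating by parts along them, between two components of $\dot u$, therefore produces an error $O(\varepsilon)\|\dot u\|^2$.

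*Step 2: the lapse.* Define
$$\mathcal E=\|\dot E\|^2+\|\dot W\|^2+\tfrac12\|\dot S\|^2+\|\dot\Psi\|^2+\|\dot K\|^2+\|\dot\Phi\|^2 .$$
Since $dQ(\tilde u)=0$, applying (16) to (9) and to $a_I=E_In$ gives
$$\dot n\equiv E_I\dot a_I+2nE_I\dot b_I,\qquad \dot a_I\equiv E_I\dot n .$$
Multiply the first relation by $\dot n$, integrate by parts, and use the second:
$$\|\dot n\|^2+\|\dot a\|^2=-2\int n\,\dot a_I\dot b_I+O(\varepsilon)\|\dot u\|^2 .$$
As $|n|\le2$, the first term on the right is at most $\frac12\|\dot a\|^2+8\|\dot b\|^2$. For small $\varepsilon$ we can absorb the error, and we obtain
$$\|\dot u\|^2\le c\,\mathcal E. \tag{17}$$

*Step 3: the evolution.* Let $\rho$ denote any term with $\|\rho\|\le c\|\dot u\|$. Each $dF(\tilde u)\dot u$ is such a term. So is each error in (16), once $\varepsilon$ is small in terms of $N$.

Use $E_I(nf)=nE_If+a_If$ in (4) and (5), and apply $\Lambda$ to (3)–(8):
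$$\begin{gathered}
\dot E'=\rho,\qquad\dot W'=\rho,\qquad\dot\Psi_I'=-nE_I\dot\Phi+\rho,\qquad \dot\Phi'=-nE_I\dot\Psi_I+\rho,\\
\dot S_{IJL}'=nE_I\dot K_{JL}-nE_J\dot K_{IL}+\rho,\\
\dot K_{IJ}'=\operatorname{Sym}\big(nE_L\dot S_{LIJ}-nE_I\dot b_J-E_I\dot a_J\big)+\rho,\qquad E_I\dot K_{IJ}=\rho .
\end{gathered}$$
Since $\dot K_{IJ}=\dot K_{JI}$ and $\dot S_{IJL}=-\dot S_{JIL}$, it follows that
$$\tfrac12\mathcal E'\le\int nE_L\big(\dot S_{LIJ}\dot K_{IJ}-\dot\Psi_L\dot\Phi\big)-\int\dot K_{IJ}\big(nE_I\dot b_J+E_I\dot a_J\big)+c\|\dot u\|^2 .$$
Integration by parts shows that the first integral is $O(\varepsilon)\|\dot u\|^2$. In the second, integrate by parts and use $E_I\dot K_{IJ}=\rho$. Its absolute value is then at most $c\|\dot u\|^2$.

By (17), $\mathcal E'\le2A\mathcal E$ for some $A=A(D)\ge1$. Together with (12) and (17), this gives $\|\Lambda u(\tau)\|\lesssim\alpha e^{A\tau}$ uniformly in $R$. Let $R\to\infty$. ∎

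## 6. The decay bound

Put $\delta=(\lambda-\mu)/2$. The hypothesis on $N$ gives $A\theta\le\delta$.

**Proposition 5.** *Suppose that (B) holds, with $\alpha\le\varepsilon$ and $\varepsilon$ sufficiently small. Put $\beta=\varepsilon^{1-\theta}\alpha^\theta$. Then on $[0,T]$,*
$$|(E-\tilde E,\ W-\tilde W,\ S,\ \Psi,\ n-1,\ E_Iu,\ K',\ \Phi')|_m\lesssim\beta e^{-\mu\tau}, \tag{18}$$
*and $|v|_m\lesssim\beta$.*

*Proof.* By (12), $|v(0)|_m\lesssim\alpha\le\beta$. By (B), $|u|_m\lesssim1$.

For $Y=E,W,\Psi,S$, equations (3)–(5) have the form
$$Y'=-\mathcal DY+(nK-P)*Y+h. \tag{19}$$
Here $\mathcal D$ is a constant diagonal matrix, with entries and sources as follows.

| Component of $Y$ | Entry of $\mathcal D$ | Source $h$ |
|---|---|---|
| $E_I$ | $1-p_I$ | $0$ |
| $W_I$ | $1+p_I$ | $0$ |
| $\Psi_I$ | $1-p_I$ | $-E_I(n\Phi)$ |
| $S_{IJL}$ | $1-p_I-p_J+p_L$ | $E_I(nK_{JL})-E_J(nK_{IL})$ |

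Every component that does not vanish identically has entry at least $\lambda$. For $E,W,\Psi$ this is immediate. For $S$, the components with $I=J$ vanish. If $I\neq J$ and $L\in\{I,J\}$, the entry is $1-p_I$ or $1-p_J$. For distinct indices, use (11) and the definition of $\lambda$. This is the only use of the condition on triples of exponents.

For small $\varepsilon$, (B) gives $|(nK-P)*Y|_m\le\delta|Y|_m$. Since $\lambda-\delta=\mu+\delta$, Duhamel's formula and Gronwall's inequality yield
$$|Y(\tau)|_m\le e^{-(\mu+\delta)\tau}\Big(|Y(0)|_m+\int_0^\tau e^{(\mu+\delta)s}|h(s)|_m\,ds\Big). \tag{20}$$
We now estimate the unknowns in turn.

1. *The frame.* Since $h=0$ for $Y=E$, (20) gives $|E|_m\lesssim e^{-(\mu+\delta)\tau}$.

2. *All spatial derivatives.* By (13), (B) and Proposition 4,
$$|\partial_iu|_m=|\partial_iv|_m\lesssim\varepsilon^{1-\theta}(\alpha e^{A\tau})^\theta\le\beta e^{\delta\tau}.$$
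With step 1, this gives $|E_Iu|_m\lesssim\beta e^{-\mu\tau}$. In particular, $|a|_m\lesssim\beta e^{-\mu\tau}$.

3. *$S$ and $\Psi$.* By step 2, their sources satisfy $|h|_m\lesssim\beta e^{-\mu\tau}$. So (20) gives $|(S,\Psi)|_m\lesssim\beta e^{-\mu\tau}$. Every term $Q$ then obeys the same bound.

4. *$n$, $K$ and $\Phi$.* Steps 2 and 3 bound the right side of (9), so $|n-1|_m\lesssim\beta e^{-\mu\tau}$. Then (6) and (7) give $|(K',\Phi')|_m\lesssim\beta e^{-\mu\tau}$. Integrating from $\tau=0$ gives $|(K-P,\Phi-p_0)|_m\lesssim\beta$.

5. *$E-\tilde E$ and $W-\tilde W$.* They solve (19) with sources $(nK-P)\tilde E$ and $-(nK-P)\tilde W$. By step 4, these sources have norm $\lesssim\beta e^{-\lambda\tau}$. So (20) gives $|(E-\tilde E,W-\tilde W)|_m\lesssim\beta e^{-\mu\tau}$.

This proves (18) and bounds every component of $v$. ∎

## 7. Proof of the Theorem

**Existence and (a).** Choose $C_0\ge1$ so that $|v(0)|_m\le C_0\alpha$ and so that Proposition 5 gives $|v|_m\le C_0\beta$. Set
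$$\varepsilon=(2C_0)^{1/\theta}\alpha .$$
Then $C_0\alpha\le C_0\beta=\varepsilon/2$. If $\alpha$ is small, Propositions 4 and 5 apply, so (B) implies $|v|_m\le\varepsilon/2$ on $[0,T]$. By continuity, (B) holds throughout the maximal interval of existence. So do the conclusions of both propositions, with $\beta\lesssim\alpha$.

Suppose that $t_*>0$. Then $u$ is bounded in $H^N$ on $(t_*,1]$. The components of $g,g^{-1},k,\phi$ and $\partial_t\psi$ are polynomials in $u$ and $1/t$. Hence $(g,g^{-1},k,\psi,\phi)$ is bounded in $H^N\subset H^s$, contradicting Lemma 2. Thus $t_*=0$, and (a) follows from Proposition 4 and (18).

**(b).** By (18), $K'$ and $\Phi'$ are integrable in $C^m$ over $[0,\infty)$. Integrating from $\tau$ to $\infty$ gives the limits and their rates. The bound $|v|_m\lesssim\alpha$ passes to the limit.

Order the eigenvalues $q_I(x)$ in the same way as the $p_I$, breaking ties among the $p_I$ once and for all. By Weyl's inequality, the ordered eigenvalues of a symmetric matrix are $1$-Lipschitz in the operator norm. Since $\|K_\infty-P\|_{C^1}\lesssim\alpha$, we get $\|q_I-p_I\|_{C^{0,1}}\lesssim\alpha$.

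The frame components of $t^2\operatorname{Riem}_g$ are sums of terms $E_I\Gamma$ and $\Gamma*\Gamma$. By (a), they are $O(\alpha t^\mu)$. The Hamiltonian constraint in (1) therefore reads
$$\operatorname{tr}K^2+\Phi^2=1+O(\alpha t^\mu).$$
Letting $t\to0$ here and in $\operatorname{tr}K=1$ gives the two Kasner relations.

**(c).** Use the frame $e_0=n^{-1}\partial_t,e_1,\dots,e_D$. The Gauss and Codazzi equations and (a) give
$$t^2\mathbf R_{IJLM}=K_{IL}K_{JM}-K_{IM}K_{JL}+O(\alpha t^\mu),\qquad t^2\mathbf R_{IJ0L}=O(\alpha t^\mu).$$
Since $t^2\mathbf{Ric}_{IJ}=\Psi_I\Psi_J$, we also have
$$t^2\mathbf R_{0I0J}=t^2\mathbf R_{LILJ}-\Psi_I\Psi_J=(K-K^2)_{IJ}+O(\alpha t^\mu).$$
The Kretschmann scalar equals $\sum\mathbf R_{IJLM}^2-4\sum\mathbf R_{IJ0L}^2+4\sum\mathbf R_{0I0J}^2$. Multiplied by $t^4$, it is therefore
$$2(\operatorname{tr}K^2)^2-2\operatorname{tr}K^4+4\operatorname{tr}\big((K-K^2)^2\big)+O(\alpha t^\mu).$$
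Replacing $K$ by $K_\infty$ gives the stated formula.

Replacing the $q_I$ by the $p_I$ changes that formula by $O(\alpha)$. The resulting constant is positive, because some $p_I$ is nonzero and every $|p_I|<1$. So for small $\alpha$ the Kretschmann scalar is uniformly comparable to $t^{-4}$.

Finally, consider a past-directed causal curve on which $t$ stays bounded away from $0$. Parametrized by $t$, it has bounded coordinate speed, so it has a past endpoint in $(0,1]\times\mathbb T^D$. Hence $t\to0$ along every past-inextendible causal curve, and the Kretschmann scalar diverges along it. Such a curve cannot acquire an endpoint in any $C^2$ extension. This proves past $C^2$-inextendibility. It also shows that $(0,1]\times\mathbb T^D$ is the entire past of the initial slice in the maximal globally hyperbolic development. ∎
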